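\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ang}[1]{\langle{#1}\rangle}

\title{Non-formality of Galois cohomology via a generic norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. Merkurjev and Scavia proved that every field $F$ of
characteristic not $p$ has an extension $L$ over which some mod $p$ fourfold
Massey product is not defined, although its consecutive cup products vanish.
In particular, $C^\bullet(\Gamma_L,\Z/p\Z)$ is not formal. We give a short
proof, based on Kummer theory and the factorization of polynomials in one
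variable. Our example is $\ang{1-b,b,c,c}$, where $b$ is a variable and $c$ is
the generic norm from $F(b^{1/p})$ to $F(b)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $F$ be a field with absolute Galois group
$\Gamma_F$. The ring $H^\bullet(F,\Z/p\Z)$ is the cohomology of the
differential graded ring $C^\bullet(\Gamma_F,\Z/p\Z)$ of continuous cochains,
and the latter is called formal if the two are quasi-isomorphic. The problem of
formality was raised by Hopkins--Wickelgren \cite{HW}. Positselski found local
fields for which it fails, and he asked whether it can still fail in the
presence of enough roots of unity \cite[p.~226]{Pos}.

\begin{question}[Positselski]\label{question}
Can $C^\bullet(\Gamma_F,\Z/p\Z)$ be non-formal when $F$ contains a primitive
$p^n$-th root of unity for every $n$?
\end{question}

Merkurjev and Scavia showed that it can, first for $p=2$
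\cite[Theorem 1.6]{MS-deg} and then in general \cite[Theorem 1.2]{MS}.

\begin{thm}[Merkurjev--Scavia]\label{main-nonformal}
For every prime $p$, every field $F$ of characteristic not $p$ has an extension
$L$ for which $C^\bullet(\Gamma_L,\Z/p\Z)$ is not formal.
\end{thm}

The obstruction comes from Massey products; see Section~\ref{massey}. If a
Massey product $\ang{\chi_1,\dots,\chi_n}$ of classes in $H^1(F,\Z/p\Z)$ is
defined, then $\chi_i\cup\chi_{i+1}=0$ for all $i$. The Strong Massey Vanishing
Conjecture, which originates in a question of Min\'a\v{c}--T\^an
\cite[Question 4.2]{MT}, asserts that these equalities suffice for the product
to be defined and to contain $0$. Harpaz and Wittenberg disproved it for $p=2$
and $F=\Q$ \cite[Example A.15]{GMT}. The main result of \cite{MS}, which
contains Theorem~\ref{main-nonformal}, disproves it at every prime.

\begin{thm}[{Merkurjev--Scavia \cite[Theorem 1.3]{MS}}]\label{main}
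For every prime $p$, every field $F$ of characteristic not $p$ has an extension
$L$ with classes $\chi_1,\chi_2,\chi_3,\chi_4\in H^1(L,\Z/p\Z)$ such that
\[\chi_1\cup\chi_2=\chi_2\cup\chi_3=\chi_3\cup\chi_4=0\]
and $\ang{\chi_1,\chi_2,\chi_3,\chi_4}$ is not defined. Consequently, $L$
violates the Strong Massey Vanishing Conjecture for $n=4$ at $p$, and
$C^\bullet(\Gamma_L,\Z/p\Z)$ is not formal.
\end{thm}

The proof in \cite{MS} analyzes Galois algebras under four unitriangular
groups, in order to translate the problem into the non-triviality of a torsor
under a torus over the function field of a Severi--Brauer variety. That torsor
is unramified, and a secondary obstruction is constructed to detect it.

Two recent papers give other sources of non-formality for odd $p$.
Min\'a\v{c}--T\^an--Tho \cite{MTT} construct fourfold products which are
defined but do not contain $0$, by computing a resultant on a product of two
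Severi--Brauer varieties. P\'al--Quick \cite{PQ} prove non-formality for number
fields without a primitive $p$-th root of unity. Neither of these results
produces an undefined product as in Theorem~\ref{main}.

The purpose of this note is to give an elementary proof of Theorem~\ref{main},
uniform in $p$, by means of a different example. We may assume that $F$
contains a primitive $p$-th root of unity, and also $\sqrt{-1}$ if $p=2$. For
independent variables $b,z_0,\dots,z_{p-1}$, we set
\begin{equation}\label{example}
\begin{gathered}
L\coloneqq F(b,z_0,\dots,z_{p-1}),\qquad M\coloneqq L(b^{1/p}),\\
a\coloneqq 1-b,\qquad
c\coloneqq N_{M/L}\bigl(z_0+z_1b^{1/p}+\dots+z_{p-1}b^{(p-1)/p}\bigr),
\end{gathered}
\end{equation}
and we show that $\ang{a,b,c,c}$ is not defined over $L$. Note that $L/F$ is
purely transcendental. (For $p=2$, so is the field of \cite{MS}, as observed in
\cite{PQ}.)

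The idea is to work over $M$, where $c$ becomes a coordinate and $a$ a
constant: we have $M=K(c)$ for a subfield $K$ containing $a$. Let $\sigma$ be
the standard generator of $\operatorname{Gal}(M/L)$. In Section~\ref{cyclic},
we extract from a defining system an element $x\in M^\times$ which satisfies
two relations between symbols, and such that $\sigma(x)=x/c$ modulo $p$-th
powers. In Section~\ref{rational}, by factoring $x$ as a rational function of
$c$, we see that the two relations force the symbol $(a,x)$ to be a multiple of
$(a,c)$. Hence $\sigma$ fixes $(a,x)$. On the other hand, $\sigma$ changes
$(a,x)$ by the non-zero class $-(a,c)$. This contradiction, spelled out in
Section~\ref{proof}, proves that the product is not defined. For completeness,
Appendix~\ref{appendix} proves the known fact that this rules out formality.

\subsection*{Notation}
For a field $k$, we write $\Gamma_k$ for its absolute Galois group, and we
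abbreviate $H^i(\Gamma_k,\Z/p\Z)$ to $H^i(k)$. The letter $\zeta$ denotes a
fixed primitive $p$-th root of unity, so a field containing $\zeta$ has
characteristic not $p$.

\section{Preliminaries}

\subsection{Kummer theory and symbols}\label{symbols}
Let $k$ be a field containing $\zeta$. For $a\in k^\times$, define
$\chi_a\colon\Gamma_k\to\Z/p\Z$ by $g(a^{1/p})=\zeta^{\chi_a(g)}a^{1/p}$. The
map $a\mapsto\chi_a$ induces an isomorphism
$k^\times/k^{\times p}\simeq H^1(k)$. The symbol
$(a,b)\coloneqq\chi_a\cup\chi_b\in H^2(k)$ is bimultiplicative and
skew-symmetric. It satisfies $(a,-a)=0$, $(a,1-a)=0$ for $a\neq1$, and
\begin{equation}\label{norm}
(a,b)=0\iff\text{$b$ is a norm from $k(a^{1/p})$ to $k$;}
\end{equation}
see \cite[Chapter XIV, Propositions 4 and 5]{Serre}. By \eqref{norm}, the
vanishing of a symbol is preserved when an automorphism of $k$ is applied to
both entries.

Let $K(c)$ be the rational function field in one variable $c$ over a field $K$
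containing $\zeta$. Let $f\in K[c]$ be irreducible, with valuation $v_f$ and
residue field $E$. There is a residue homomorphism
$r_f\colon H^2(K(c))\to E^\times/E^{\times p}$ such that
\begin{equation}\label{residue}
r_f(x,y)=(-1)^{v_f(x)v_f(y)}\,x^{v_f(y)}y^{-v_f(x)}\bmod f
\end{equation}
for all $x,y\in K(c)^\times$; see \cite[Sections 6.8, 7.1 and 7.5]{GS}.

\subsection{Formality and Massey products}\label{massey}
Let $(A,\partial)$ be a differential graded ring and let
$\alpha_1,\dots,\alpha_4\in H^1(A)$. A \emph{defining system} for
$\ang{\alpha_1,\dots,\alpha_4}$ consists of elements $u_{ij}\in A^1$, for
$1\le i<j\le5$ and $(i,j)\ne(1,5)$, such that $u_{i,i+1}$ is a cocycle in the
class $\alpha_i$ and
\[\partial u_{ij}=-\sum_{i<l<j}u_{il}u_{lj}.\]
The Massey product is \emph{defined} if a defining system exists. We will not
need its values. The ring $A$ is \emph{formal} if a finite zigzag of
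quasi-isomorphisms of differential graded rings joins it to $(H^\bullet(A),0)$.

For $A=C^\bullet(\Gamma_k,\Z/p\Z)$, the differential and the product of
$1$-cochains are
\[(\partial u)(g,h)=u(g)+u(h)-u(gh),\qquad (u\cup u')(g,h)=u(g)u'(h).\]
Each class in $H^1(k)$ is represented by a unique cocycle, which is a
character. We write $\ang{a,b,c,d}$ for $\ang{\chi_a,\chi_b,\chi_c,\chi_d}$.

\section{Massey products and cyclic extensions}\label{cyclic}

We restrict a defining system to the kernel of its second character.
Computations of this kind are known: the last condition below is the usual
description of Heisenberg extensions, as in \cite[Section 3.1]{MS}, and close
analogues of the proposition are \cite[Lemmas 3.1 and 4.1]{MTT}.

\begin{prop}\label{restrict}
Let $L$ be a field containing $\zeta$, and let $a,b,c,d\in L^\times$ with
$b\notin L^{\times p}$. Let $M\coloneqq L(b^{1/p})$, and let
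$\sigma\in\operatorname{Gal}(M/L)$ send $b^{1/p}$ to $\zeta b^{1/p}$. If
$\ang{a,b,c,d}$ is defined over $L$, there exist $x,y\in M^\times$ such that
\[(x,d)=0\quad\text{and}\quad(a,x)+(y,c)=0\quad\text{in $H^2(M)$},\qquad
\sigma(x)\in xc^{-1}M^{\times p}.\]
\end{prop}

\begin{proof}
A defining system $(u_{ij})$ satisfies
\begin{align*}
\partial u_{13}&=-\chi_a\cup\chi_b,&
\partial u_{14}&=-\chi_a\cup u_{24}-u_{13}\cup\chi_c,\\
\partial u_{24}&=-\chi_b\cup\chi_c,&
\partial u_{25}&=-\chi_b\cup u_{35}-u_{24}\cup\chi_d.
\end{align*}
Restrict these equations to $\Gamma_M=\operatorname{Ker}(\chi_b)$. By the left
column, $u_{24}$ and $u_{13}$ become characters, say $\chi_x$ and $\chi_y$ with
$x,y\in M^\times$. The right column then gives $(a,x)+(y,c)=0$ and $(x,d)=0$.

The equation for $\partial u_{24}$ says that
\[u_{24}(gh)=u_{24}(g)+u_{24}(h)+\chi_b(g)\chi_c(h)
\qquad\text{for all $g,h\in\Gamma_L$.}\]
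Let $g\in\Gamma_L$ lift $\sigma$, so that $\chi_b(g)=1$, and let
$h\in\Gamma_M$. Evaluating $u_{24}$ on both sides of $g\cdot(g^{-1}hg)=h\cdot g$,
we find
\[\chi_x(g^{-1}hg)+\chi_c(h)=\chi_x(h).\]
As $g(x^{1/p})$ is a $p$-th root of $\sigma(x)$ and $g$ fixes $\zeta$, the first
term equals $\chi_{\sigma(x)}(h)$. Thus $\sigma(x)c$ and $x$ define the same
character of $\Gamma_M$, so they agree modulo $M^{\times p}$.
\end{proof}

\section{Symbols over a rational function field}\label{rational}

The next lemma is an instance of the principle, going back to Faddeev, that a
Brauer class with no residues on the affine line is constant. We prove it
directly.

\begin{lemma}\label{factor}
Let $K$ be a field containing $\zeta$ in which $-1$ is a $p$-th power, let
$a\in K^\times$, and let $c$ be a variable over $K$. Suppose that
$x,y\in K(c)^\times$ satisfy
\[(x,c)=0\quad\text{and}\quad(a,x)+(y,c)=0\quad\text{in $H^2(K(c))$.}\]
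Then $(a,xc^{-m})=0$ for some integer $m$.
\end{lemma}

\begin{proof}
Write
\[x=\lambda c^m\prod_f f^{n_f},\]
where $\lambda\in K^\times$ and $f$ runs over the irreducible polynomials in
$K[c]$ with $f(0)=1$. By \eqref{residue}, the residue of $(x,c)$ at $c=0$ is
$(-1)^m\lambda$. Hence $\lambda$ is a $p$-th power, and it suffices to show
that $(a,f)=0$ whenever $p\nmid n_f$.

Fix such an $f$, let $\theta$ be a root of $f$, and let $E\coloneqq K(\theta)$.
Applying $r_f$ to the two relations, we obtain
\[\theta^{-n_f}\in E^{\times p},\qquad a^{n_f}\theta^{-v_f(y)}\in E^{\times p}.\]
Since $p\nmid n_f$, it follows that $\theta$, and then $a$, is a $p$-th power
in $E$. Thus $E$ contains $K(a^{1/p})$. Now
\[f=N_{E(c)/K(c)}(1-c/\theta),\]
because both sides are polynomials over $K$ of degree $[E:K]$ which vanish at
$\theta$ and have constant term $1$. By transitivity of norms, $f$ is a norm
from $K(a^{1/p})(c)$, and so $(a,f)=0$ by \eqref{norm}.
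\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We are free to enlarge $F$, so we assume that $\zeta\in F$ and
$-1\in F^{\times p}$. Let $L$, $M$, $a$, $b$, $c$ be as in \eqref{example}. In
$H^2(L)$ we have $(a,b)=(1-b,b)=0$ and $(c,c)=(c,-c)=0$, while $(b,c)=0$ by
\eqref{norm}. We will show that $\ang{a,b,c,c}$ is not defined over $L$.

Put $s\coloneqq b^{1/p}$, so that $M=F(s,z_0,\dots,z_{p-1})$, and let
$\sigma\in\operatorname{Gal}(M/L)$ send $s$ to $\zeta s$. Then
\[c=t_0t_1\cdots t_{p-1},\qquad\text{where }
t_i\coloneqq\sum_{j=0}^{p-1}(\zeta^is)^jz_j.\]
The Vandermonde matrix $((\zeta^is)^j)$ is invertible over $F(s)$. Therefore
$s,t_0,\dots,t_{p-1}$ are algebraically independent generators of $M$ over $F$.
Let $K\coloneqq F(s,t_1,\dots,t_{p-1})$. Since $c/t_0\in K^\times$, the element
$c$ is transcendental over $K$, and
\[M=K(c).\]
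The element $a=1-s^p$ lies in $K$. It is not a $p$-th power in $K$, because it
has a simple zero along $s=1$. By \eqref{residue}, the residue of $(a,c)$ at
$c=0$ is $a$, and hence
\begin{equation}\label{nonzero}
(a,c)\neq0\quad\text{in $H^2(M)$.}
\end{equation}

Suppose that $\ang{a,b,c,c}$ is defined over $L$, and let $x,y\in M^\times$ be
given by Proposition~\ref{restrict} with $d=c$. By Lemma~\ref{factor}, there is
an integer $m$ such that
\[(a,xc^{-m})=0\quad\text{in $H^2(M)$.}\]
The automorphism $\sigma$ of $M$ fixes $a$ and $c$, and it sends $x$ to
$xc^{-1}$ times a $p$-th power. Applying it, we get
\[(a,xc^{-m-1})=0\quad\text{in $H^2(M)$.}\]
Subtracting the two equalities gives $(a,c)=0$, contrary to \eqref{nonzero}.

Thus $(\chi_1,\chi_2,\chi_3,\chi_4)\coloneqq(\chi_a,\chi_b,\chi_c,\chi_c)$ has
the required properties. The non-formality of $C^\bullet(\Gamma_L,\Z/p\Z)$
follows from Lemma~\ref{formal} below.
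\end{proof}

\appendix

\section{Homological algebra}\label{appendix}

The following lemma is known; see \cite[Lemma B.1]{MS-deg} and
\cite[Lemma 2.3]{MS}. The obstruction used in the proof is a variant of the one
studied by Isaksen \cite{Isa}.

\begin{lemma}\label{formal}
In a formal differential graded ring, the Massey product
$\ang{\alpha_1,\dots,\alpha_4}$ of classes of degree $1$ is defined as soon as
$\alpha_1\alpha_2=\alpha_2\alpha_3=\alpha_3\alpha_4=0$.
\end{lemma}

\begin{proof}
Consider such classes in an arbitrary differential graded ring $A$. Choose
cocycles $a_i$ representing $\alpha_i$, and $e_1,e_2,e_3\in A^1$ with
$\partial e_i=-a_ia_{i+1}$. Then
\[\omega_i\coloneqq a_ie_{i+1}+e_ia_{i+2}\qquad(i=1,2)\]
are cocycles. Let $\Omega\subset H^2(A)\oplus H^2(A)$ be the set of pairs
$([\omega_1],[\omega_2])$ arising from all such choices. By definition, the
Massey product is defined if and only if $0\in\Omega$.

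We claim that $\Omega$ is a coset of the subgroup
\[I\coloneqq\{(\alpha_1\xi_2+\xi_1\alpha_3,\ \alpha_2\xi_3+\xi_2\alpha_4):
\xi_1,\xi_2,\xi_3\in H^1(A)\}.\]
For fixed $a_i$, the $e_i$ are determined up to adding arbitrary cocycles, so
the resulting pairs fill exactly one coset of $I$. If one $a_j$ is replaced by
$a_j+\partial h$ with $h\in A^0$, we may replace $e_{j-1}$ by
$e_{j-1}+a_{j-1}h$ (if $j>1$) and $e_j$ by $e_j-ha_{j+1}$ (if $j<4$). Then
$\omega_i$ changes by $\partial(he_{i+1})$ if $j=i$, by $-\partial(e_ih)$ if
$j=i+2$, and not at all otherwise. So the coset does not depend on the $a_i$,
and the claim follows.

A quasi-isomorphism $A\to A'$ carries $I$ onto the corresponding subgroup $I'$,
and $\Omega$ into the corresponding set $\Omega'$. By the claim, it carries
$\Omega$ onto $\Omega'$. Hence the condition $0\in\Omega$ is invariant along
zigzags of quasi-isomorphisms. It holds when the differential is zero, since we
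may then take $e_1=e_2=e_3=0$.
\end{proof}

\end{document}
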